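\documentclass[11pt,a4paper]{article}

\title{The restricted Burnside problem for Majorana algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=.2ex}
\usepackage{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\AG{AG}
\DeclareMathOperator\U{U}
\DeclareMathOperator\Z{Z}
\DeclareMathOperator\Hom{Hom}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dash}{\nobreakdash-\hspace{0pt}}

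\begin{document}

\maketitle

\begin{abstract}
We prove that the order of the Miyamoto group of a finite dimensional Majorana algebra generated by $n$ axes is bounded by a function of $n$. For $n=2$, this is a consequence of Sakuma's theorem. It follows that only finitely many finite groups have a Majorana representation in which they are generated by $n$ Majorana involutions. The proof compares the action of an axis on a module with the action of its Miyamoto involution, and it uses the classification of finite simple groups. Along the way, we find that Norton's inequality is independent of the other Majorana axioms.
\end{abstract}

\section{Introduction}

In 2007, Shinya Sakuma determined the Griess algebras generated by two Ising vectors \cite{Sak07}. Alexander Ivanov turned the properties used in this proof into the axioms of a \emph{Majorana algebra} \cite{Iva09}. In this language, Sakuma's theorem shows that two axes generate one of eight algebras, and that their \emph{Miyamoto involutions} generate a group of order at most $12$ \cite{IPSS10,HRS15a}. The \emph{Miyamoto group} of a Majorana algebra is therefore a \emph{6\dash transposition group}.

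Much less is known for three or more axes, and the existing results restrict the group in advance. Madeleine Whybrow treated triples of axes two of which generate an algebra of type 2A \cite{Why18}. Together with Andrey Mamontov and Alexey Staroletov, she studied the minimal 3\dash generated algebras \cite{MSW19}. Sanhan Khasraw, Justin McInroy and Sergey Shpectorov considered three generators in the absence of subalgebras of type 5A and 6A \cite{KMS22}. To our knowledge, it has remained open whether three axes can produce infinitely many finite groups, that is, whether such a classification can end in a finite list. In the same spirit, Ivanov has asked whether the modular group has only finitely many 6\dash transposition quotients \cite{Iva18}.

These are questions of Burnside type. If a group $K$ of exponent $5$ has $n-1$ generators, then $K$ is a section of a 6\dash transposition subgroup of $K \wr C_2$ with $n$ generators. On the other hand, Efim Zelmanov's solution of the restricted Burnside problem \cite{Zel91,Zel92} does not answer them, because the 6\dash transposition property says nothing about the orders of longer products.

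\medskip

In this paper, we solve the restricted Burnside problem for Majorana algebras: \emph{if a Majorana algebra is generated by $n$ axes and has a finite Miyamoto group, then the order of this group is bounded in terms of $n$}; see Theorem~\ref{thm:main}. This applies to every finite dimensional Majorana algebra. We impose no condition on the 2\dash generated subalgebras, and distinct axes may have the same involution. As a consequence, Ivanov's question has a positive answer for the finite quotients that have a Majorana representation (Corollary~\ref{cor:main}).

The proof has three steps. First, we prove an inequality that resembles a formula of Tom De Medts and Michiel Van Couwenberghe relating modules over a Matsuo algebra and representations of its group \cite{DV20}. It shows that an idempotent that is almost orthogonal to the generating axes is almost fixed by their involutions, and we deduce that it cannot be close to any of their conjugates (Theorem~\ref{thm:idempotents}).

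Second, we decompose the regular module under abelian groups of automorphisms and apply Norton's inequality to the components. This bounds the size of affine spaces of axes (Theorem~\ref{thm:affine}) and shows that Norton's inequality does not follow from the other axioms (Corollary~\ref{cor:independent}). Together with the theory of Fischer spaces, these two steps control the action of a Miyamoto involution on $2$\dash groups and $5$\dash groups.

Third, we prove that this control is enough to bound a finite 6\dash transposition group (Theorem~\ref{thm:groups}). Here we follow the pattern of the Hall--Higman reduction \cite{HH56}, and the prime $3$ is handled by the local finiteness of 3\dash transposition groups.

\section{Majorana algebras} \label{sec:majorana}

This section collects the definitions and the facts about two axes that we will need. Groups act on the right, and we write $|x|^2 = (x,x)$.

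\begin{defn}[\cite{Iva09,IPSS10}]
Let $A$ be a commutative $\RR$\dash algebra, possibly of infinite dimension, with a positive definite symmetric bilinear form such that $(xy,z) = (x,yz)$ for all $x,y,z \in A$.
\begin{enumerate}[(i)]
\item A \emph{Majorana axis}, or simply an \emph{axis}, is an idempotent $a$ of length $1$ such that $A$ is the sum of the eigenspaces $A^a_\phi = \{x \in A \mid xa = \phi x\}$ for $\phi \in \{1,0,\frac14,\frac1{32}\}$, these eigenspaces multiply according to Table~\ref{tab:fusion}, and $A^a_1 = \RR a$.
\item We call $A$ a \emph{Majorana algebra} if it is generated by axes and satisfies \emph{Norton's inequality}
\[ (x^2,y^2) \geq (xy,xy) \quad \text{for all } x,y \in A. \]
\item The \emph{Miyamoto involution} $\tau_a$ of an axis $a$ is the linear map that negates $A^a_{1/32}$ and fixes the other eigenspaces pointwise. It is an isometric automorphism, possibly trivial, and $(\tau_a)^g = \tau_{a^g}$ for every isometric automorphism $g$.
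\item Suppose that $A$ is generated by a set $\Omega_0$ of axes. We call $G = \langle \tau_a \mid a \in \Omega_0 \rangle$ the \emph{Miyamoto group} and $\Omega = \{a^g \mid a \in \Omega_0,\ g \in G\}$ the \emph{closure} of $\Omega_0$.
\end{enumerate}
\end{defn}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\[\begin{array}{c|cccc}
\star & 1 & 0 & \frac14 & \frac1{32} \\ \hline
1 & 1 & \emptyset & \frac14 & \frac1{32} \\
0 & \emptyset & 0 & \frac14 & \frac1{32} \\
\frac14 & \frac14 & \frac14 & 1,0 & \frac1{32} \\
\frac1{32} & \frac1{32} & \frac1{32} & \frac1{32} & 1,0,\frac14
\end{array}\]
\caption{the Majorana fusion rule}
\label{tab:fusion}
\end{table}

The next proposition is the part of the Norton--Sakuma theorem that we use.

\begin{prop}[\cite{Sak07,IPSS10,HRS15a}] \label{prop:NS}
Let $a_0 \neq a_1$ be axes of a Majorana algebra, let $\rho = \tau_{a_0}\tau_{a_1}$, and define $a_i$ for all $i \in \mathbb{Z}$ by $a_{i+2} = a_i^\rho$. The subalgebra generated by $a_0$ and $a_1$ has one of the types \textup{2A, 2B, 3A, 3C, 4A, 4B, 5A, 6A}. Let $N$ be the number in its name. Then:
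\begin{enumerate}[\rm(i)]
\item $a_i = a_j$ if and only if $i \equiv j \pmod N$, and $\tau_{a_i}$ maps $a_j$ to $a_{2i-j}$.
\item $(a_0,a_1) \in \{0, \frac1{64}, \frac5{256}, \frac3{128}, \frac1{32}, \frac{13}{256}, \frac18\}$.
\item In type \textup{2B}, we have $a_0a_1 = 0$ and $(a_0,a_1) = 0$. In type \textup{2A}, we have $(a_0,a_1) = \frac18$ and $a_0a_1 = \frac18(a_0+a_1-c)$ for an idempotent $c$, and these formulas remain true when $a_0,a_1,c$ are permuted.
\item \label{it:5A} In type \textup{5A}, distinct $a_i$ have inner product $\frac3{128}$, and there is a vector $w$ such that
\[ a_ia_j = \tfrac1{32}(a_i+a_j) - \tfrac1{128}(a_0 + \dots + a_4) + \begin{cases} \phantom{-}w & \text{if } i-j \equiv \pm1 \pmod 5, \\ -w & \text{if } i-j \equiv \pm2 \pmod 5. \end{cases} \]
\end{enumerate}
\end{prop}

\begin{defn}
A \emph{6\dash transposition group} is a pair $(G,D)$, where $D$ is a conjugation invariant generating set of $G$ consisting of elements of order at most $2$, such that the product of any two elements of $D$ has order at most $6$. We call it \emph{$n$\dash generated} if $G$ is generated by at most $n$ elements of $D$. Both properties pass to quotients.
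\end{defn}

\begin{example} \label{ex:6trans}
In Proposition~\ref{prop:NS}, we have $\tau_{a_i} = \tau_{a_0}\rho^i$ and hence $\rho^N = 1$. Therefore $(G, \{\tau_b \mid b \in \Omega\})$ is a 6\dash transposition group. If $A$ is finite dimensional, then $\Omega$ is finite, being a set of unit vectors with mutual inner products at most $\frac18$. Since $G$ acts faithfully on $\Omega$, it is then finite as well.
\end{example}

Throughout the paper, $A$ denotes a Majorana algebra generated by a set $\Omega_0$ of $n$ axes, with closure $\Omega$ and Miyamoto group $G$. A quantity is \emph{$n$\dash bounded} if it is bounded above by a function of $n$ only, and similarly for other parameters.

\section{Modules over Majorana algebras} \label{sec:modules}

We recall two notions from \cite[Section~3]{DV20}.

\begin{defn}
\begin{enumerate}[(i)]
\item An \emph{$A$\dash module} is a vector space $M$ with a bilinear action of $A$ such that, for each $a \in \Omega$, the space $M$ is the sum of eigenspaces $M^a_\phi$ for $\phi \in \{1,0,\frac14,\frac1{32}\}$, and the products $M^a_\phi \cdot A^a_\psi$ obey Table~\ref{tab:fusion}. We write $\mu_a$ for the map that negates $M^a_{1/32}$ and fixes the other eigenspaces pointwise. For the \emph{regular module} $M = A$, this is $\tau_a$.
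\item The group $\U(A,\Omega)$ has generators $t_a$ for $a \in \Omega$ and relations $t_a^2 = 1$ and $(t_a)^{t_b} = t_{a^{\tau_b}}$.
\end{enumerate}
\end{defn}

By \cite[Theorem~3.9]{DV20}, the assignment $t_a \mapsto \mu_a$ defines a representation of $\U(A,\Omega)$ on every module. The next lemma is a case of Dietzmann's lemma, in the form in which it is applied to this group in \cite[Proposition~3.6]{DV20}.

\begin{lem} \label{lem:dietzmann}
A group generated by a conjugation invariant set of $k$ elements of order at most $2$ has order at most $(k+1)^k$.
\end{lem}
\begin{proof}
A subword $t t_1 \dotsm t_j t$ can be replaced by the shorter word $t_1^t \dotsm t_j^t$. Hence a shortest word for an element has no repeated letter.
\end{proof}

For a Matsuo algebra with eigenvalue $\frac1{32}$, a group representation can in turn be made into a module by setting $m \cdot a = \frac1{64}(m - m^{t_a})$; see \cite[Theorem~5.1]{DV20}. In general, this formula survives as a lower bound.

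\begin{prop} \label{prop:inequality}
Let $M$ be an $A$\dash module with a positive definite inner product for which the elements of $A$ act as symmetric operators. Then
\[ (m \cdot a, m) \geq \tfrac1{128} \, |m - m^{\mu_a}|^2 \quad \text{for all } m \in M \text{ and } a \in \Omega. \]
In particular, $|e - e^{\tau_a}|^2 \leq 128 \, (e,a)$ for every idempotent $e \in A$.
\end{prop}
\begin{proof}
The components $m_\phi \in M^a_\phi$ of $m$ are orthogonal, so $(m \cdot a, m) = \sum_\phi \phi |m_\phi|^2 \geq \frac1{32} |m_{1/32}|^2$. Moreover, $m - m^{\mu_a} = 2m_{1/32}$. For the last statement, take the regular module and use $(ea,e) = (e^2,a) = (e,a)$.
\end{proof}

We can now state the result through which the number of generators enters the algebra.

\begin{thm} \label{thm:idempotents}
There is an absolute constant $\varepsilon > 0$ with the following property. If $e \in A$ is an idempotent of length $1$ with $(e,b) \geq \frac18$ for some $b \in \Omega$, then $(e,a) \geq \varepsilon$ for some $a \in \Omega_0$. A set of pairwise orthogonal idempotents of this kind therefore has at most $n/\varepsilon^2$ elements.
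\end{thm}

The difficulty is that $b$ may be reached from $\Omega_0$ only by a very long word, so that small errors could add up. We prevent this with the following lemma. The use of the weak closure in its proof is inspired by the work of Chevalier and Hrushovski \cite{ChH21}.

\begin{lem} \label{lem:gap}
Let $\Lambda \subset \RR$ be finite and let $I = [\frac1{16},\frac18]$. There is a $\delta > 0$ with the following property. If $X$ is a subset of a real inner product space with $(x,y) \in \Lambda$ for all $x,y \in X$, and $v$ is a unit vector, then some closed subinterval of $I$ of length $\delta$ contains none of the numbers $(v,x)$ with $x \in X$.
\end{lem}
\begin{proof}
Suppose not, and take the metric ultraproduct of a sequence of counterexamples with $\delta \to 0$. We obtain a Hilbert space, a subset $X$ with inner products in $\Lambda$, and a unit vector $v$ such that $(v,\cdot)$ takes every value in $I$ on $X$. Let $P$ be the weak closure of the bounded set $X$. The inner product is weakly continuous in each variable separately, so $(p,p') \in \Lambda$ for all $p,p' \in P$.

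For $\lambda \in \Lambda$, the set $P_\lambda = \{p \in P \mid |p|^2 \leq \lambda\}$ is weakly closed. Choose $\lambda$ minimal such that $(v,\cdot)$ takes every value in $I$ on $P_\lambda$. Let $r \in I$, and pick $p_j \in P_\lambda$ such that $(v,p_j) \neq r$ and $(v,p_j) \to r$. After passing to a subsequence, $p_j$ converges weakly to some $p \in P_\lambda$. Then $(v,p) = r$, so $p \neq p_j$ for all $j$. If $|p|^2 = \lambda$, then $0 < |p_j - p|^2 \leq 2\lambda - 2(p_j,p) \to 0$. This is impossible, because only finitely many distances occur in $P$. Hence $|p|^2 < \lambda$. As $r$ was arbitrary, this contradicts the minimality of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:idempotents}]
Let $\Lambda$ consist of $1$ and the values in Proposition~\ref{prop:NS}(ii). Take $\delta$ from Lemma~\ref{lem:gap} and let $\varepsilon = \delta^2/128$, so that $\varepsilon < \frac1{16}$. Suppose that $(e,a) < \varepsilon$ for all $a \in \Omega_0$. By Proposition~\ref{prop:inequality},
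\[ |(e,c) - (e,c^{\tau_a})| = |(e - e^{\tau_a}, c)| < \delta \quad \text{for all } c \in \Omega \text{ and } a \in \Omega_0. \]
There is a sequence $b = b_0, b_1, \dots, b_k$ with $b_k \in \Omega_0$, in which each term is obtained from the previous one by some $\tau_a$ with $a \in \Omega_0$. The numbers $(e,b_i)$ start at or above $\frac18$, end below $\frac1{16}$, and move by less than $\delta$ in each step. They therefore meet every closed subinterval of $I$ of length $\delta$, which contradicts Lemma~\ref{lem:gap} for $X = \Omega$.

If $e_1, \dots, e_r$ are pairwise orthogonal idempotents as in the statement, then Bessel's inequality gives $r\varepsilon^2 \leq \sum_{a \in \Omega_0} \sum_j (e_j,a)^2 \leq n$.
\end{proof}

\section{Affine spaces of axes} \label{sec:affine}

In this section, we put Norton's inequality to work. We first recall the Matsuo algebras; see \cite{HRS15b} or \cite[Section~4]{DV20} for details.

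\begin{defn}
\begin{enumerate}[(i)]
\item A \emph{3\dash transposition group} is a pair $(H,E)$, where $E$ is a conjugation invariant generating set of involutions whose pairwise products have order at most $3$. Its \emph{Fischer space} has point set $E$, and its lines are the triples $\{x,y,x \wedge y\}$ where $xy$ has order $3$ and $x \wedge y = x^y$. A \emph{subspace} is a set of points closed under $\wedge$. The affine space $\AG(k,3)$ is a Fischer space, with $x \wedge y = -x-y$.
\item Let $0 < \alpha < 1$. The real \emph{Matsuo algebra} $M_\alpha$ of a Fischer space has the points as a basis of idempotents of length $1$. Distinct collinear points satisfy $xy = \frac\alpha2(x+y-x \wedge y)$ and $(x,y) = \frac\alpha2$. Non-collinear points satisfy $xy = 0$ and $(x,y) = 0$.
\end{enumerate}
\end{defn}

\begin{thm} \label{thm:affine}
\begin{enumerate}[\rm(i)]
\item \label{it:aff3} If $M_\alpha(\AG(k,3))$ satisfies Norton's inequality, then $3^k \leq 3(2-\alpha)/\alpha$.
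\item \label{it:aff5} Let $V$ be a finite $\FF_5$\dash vector space, and let $(b_u)_{u \in V}$ be distinct axes of a Majorana algebra such that $\tau_{b_u}$ maps $b_v$ to $b_{2u-v}$ for all $u,v \in V$. Then $|V| \leq 5^4$.
\end{enumerate}
\end{thm}
\begin{proof}
We extend the product bilinearly and the form sesquilinearly to the complexification. For $z = x + iy$ with $x,y$ real, we have $|z\bar z|^2 - |z^2|^2 = 4\bigl((x^2,y^2) - |xy|^2\bigr)$. Since $z \bar z$ is a sum of two real squares, Norton's inequality gives
\begin{equation} \label{eq:norton}
|z^2| \leq |z \bar z| \quad \text{and} \quad (z \bar z, z' \bar z') \geq 0 \quad \text{for all } z,z'.
\end{equation}
In both parts, we have idempotents $b_u$ indexed by a vector space $V$ of odd order $q$, and we may assume that $q > 1$. Distinct $b_u$ have a constant inner product $\kappa$. For each non-trivial character $\chi$ of $V$, let
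\[ s = \sum_{u \in V} b_u, \qquad x_\chi = \sum_{u \in V} \chi(u) b_u. \]
Then $|s|^2 = q(1-\kappa+\kappa q)$ and $|x_\chi|^2 = q(1-\kappa)$. Setting $g_d = \sum_u b_{u+d}b_u$ and $h_u = \sum_d b_{u+d}b_{u-d}$, we have
\[ x_\chi \bar x_\chi = s + \sum_{d \neq 0} \chi(d) g_d, \qquad x_\chi^2 = \sum_u \chi(u)^2 h_u. \]
\begin{enumerate}[(i)]
\item Here $\kappa = \alpha/2$. The multiplication rule gives $g_d = \kappa s$ for $d \neq 0$, and $h_u = 2\kappa s + (1-\kappa-\kappa q)b_u$. Hence
\[ x_\chi \bar x_\chi = (1-\kappa)s, \qquad x_\chi^2 = (1-\kappa-\kappa q)\,x_{\chi^2}. \]
By \eqref{eq:norton}, $(1-\kappa-\kappa q)^2 \leq (1-\kappa)(1-\kappa+\kappa q)$. This simplifies to $\kappa q \leq 3(1-\kappa)$, as required.

\item For $d \neq 0$, the axes $a_i = b_{u+id}$ are as in Proposition~\ref{prop:NS}\ref{it:5A}, so $\kappa = \frac3{128}$. Writing $\ell$ for the line $u + \FF_5 d$ and $s_\ell$ for the sum of its five axes, we have
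\[ b_{u+d}b_u = \tfrac1{32}(b_{u+d}+b_u) - \tfrac1{128}s_\ell + w(\ell,d), \quad \text{where } w(\ell,2d) = -w(\ell,d). \]
The vectors $w(\ell,d)$ cancel in $g_d + g_{2d}$, which is therefore equal to $\frac3{64}s$. It follows that
\begin{equation} \label{eq:sum}
x_\chi \bar x_\chi + x_{\chi^2} \bar x_{\chi^2} = 2s + \sum_{d \neq 0} \chi(2d)(g_{2d} + g_d) = \tfrac{125}{64}s.
\end{equation}
They also cancel in $h_u$, to which each of the $(q-1)/4$ lines $\ell$ through $u$ contributes $\frac1{32}(s_\ell - b_u) - \frac1{32}b_u$. Adding the term $b_u$ for $d = 0$, we find $h_u = \frac1{32}s + \frac{125-q}{128}b_u$, and so
\[ x_\chi^2 = \tfrac{125-q}{128}\,x_{\chi^2}. \]
By \eqref{eq:norton} and \eqref{eq:sum}, we have $|x_\chi^2|^2 + |x_{\chi^2}^2|^2 \leq (\frac{125}{64})^2|s|^2$. This says that
\[ (q-125)^2 \leq 250(125+3q), \]
which is false for $q \geq 5^5$. \qedhere
\end{enumerate}
\end{proof}

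\begin{cor} \label{cor:independent}
Norton's inequality does not follow from the other axioms of a Majorana algebra.
\end{cor}
\begin{proof}
The form on $M_{1/32}(\AG(5,3))$ associates with the product, and the points are Majorana axes with trivial $\frac14$\dash eigenspace \cite{HRS15b}. The Gram matrix is $\frac{63}{64}I + \frac1{64}J$, where $J$ is the all-one matrix, so the form is positive definite. Norton's inequality fails because $243 > 189$.
\end{proof}

\section{Fischer spaces} \label{sec:fischer}

We now use the previous two sections to bound sets of axes that are fixed by each other's involutions.

\begin{defn}
A set $Y$ of axes is \emph{mutually fixed} if $a^{\tau_b} = a$ for all $a,b \in Y$. By Proposition~\ref{prop:NS}, this means that any two distinct elements of $Y$ generate an algebra of type 2A or 2B.
\end{defn}

\begin{thm} \label{thm:fixed}
The size of a mutually fixed subset of $\Omega$ is $n$\dash bounded.
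\end{thm}

We need the following facts about 3\dash transposition groups.

\begin{prop} \label{prop:3trans}
Let $(H,E)$ be a 3\dash transposition group.
\begin{enumerate}[\rm(i)]
\item \label{it:lf} \textup{(\cite{CH95})} The group $H$ is locally finite.
\item \label{it:fischer} \textup{(\cite{Fis71,CH95})} Suppose that $H$ is finite, that $E$ is a conjugacy class, and that $O_2(H)$ and $O_3(H)$ are central. With finitely many exceptions, $H/\Z(H)$ is a symmetric group with its transpositions, a symplectic or orthogonal group over $\FF_2$ or a unitary group over $\FF_4$ with its transvections, or an orthogonal group over $\FF_3$ with a class of reflections. In particular, $|E|$ is bounded in terms of the largest number of pairwise commuting elements of $E$.
\item \label{it:four} \textup{(\cite{HS95})} A connected Fischer space that is generated by four points and has more than $9$ points is one of the following: a space with $10$, $12$, $18$ or $36$ points that contains non-collinear points, the space $\AG(3,3)$, or the Hall triple system with $81$ points, which has $\AG(3,3)$ as a subspace.
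\end{enumerate}
\end{prop}

\begin{lem} \label{lem:fischer}
Let $(H,E)$ be a finite 3\dash transposition group whose Fischer space has no subspace $\AG(3,3)$. If $E$ contains at most $r$ pairwise commuting elements, then $|E|$ is $r$\dash bounded.
\end{lem}
\begin{proof}
We use induction on $r$. Elements of $E$ in different conjugacy classes commute, so there are at most $r$ classes, and we may assume that $E$ is a single class.

We make two observations. First, a subspace in which any two points are collinear has at most $9$ points. Indeed, three of its points that are not on a line generate $\AG(2,3)$, and a point outside this plane would contradict Proposition~\ref{prop:3trans}\ref{it:four}. Second, if $N$ is a normal subgroup disjoint from $E$, then the Fischer space of $H/N$ has no subspace $\AG(3,3)$. Otherwise, lift four generating points of such a subspace to $E$. The lifts generate a connected subspace that maps onto $\AG(3,3)$, with fibers of equal size by transitivity. Its size is a multiple of $27$, so it contains $\AG(3,3)$ by Proposition~\ref{prop:3trans}\ref{it:four}.

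Let $N = O_3(H)$. Two distinct elements of $E$ with the same image in $H/N$ are collinear, so the fibers of $E \to H/N$ have at most $9$ points. A set of commuting elements in the image of $E$ generates a $2$\dash group, and by Sylow's theorem it lifts to a commuting subset of $E$ inside a Sylow $2$\dash subgroup of the preimage. Thus $H/N$ satisfies our hypotheses, and we may assume that $O_3(H) = 1$.

Now let $N = O_2(H)$. If $N$ is central, then Proposition~\ref{prop:3trans}\ref{it:fischer} applies. Suppose that $N$ is not central. Then $N$ is disjoint from $E$, since otherwise $H$ would be a $2$\dash group and hence abelian. The fiber through $x \in E$ contains $x^N$, so it has at least two points. Moreover, the full preimage in $E$ of a commuting set is a commuting set. The fibers therefore have at most $r$ points, and $H/N$ satisfies our hypotheses with $\lfloor r/2 \rfloor$ in place of $r$. The result follows by induction.
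\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $Y \subseteq \Omega$ be finite and mutually fixed, and let $B$ be the subalgebra generated by $Y$. For $y \in Y$, the involution $\tau_y$ is trivial on $B$, so $B^y_{1/32} = 0$. By Table~\ref{tab:fusion}, the map $\sigma_y$ that negates $B^y_{1/4}$ and fixes $B^y_1 \oplus B^y_0$ is an isometric automorphism of $B$. Let $H = \langle \sigma_y \mid y \in Y \rangle$ and $\bar Y = \{y^h \mid y \in Y,\ h \in H\}$.

The elements of $\bar Y$ are axes of $B$ without the eigenvalue $\frac1{32}$, so two distinct $x,y \in \bar Y$ generate an algebra of type 2B or 2A. In the first case, $\sigma_x$ fixes $y$ and commutes with $\sigma_y$. In the second case, $y^{\sigma_x} = x^{\sigma_y} = x+y-8xy$, and $\sigma_x\sigma_y$ has order $3$; moreover, $x$ is determined by $y$ and $y^{\sigma_x}$. As in \cite{HRS15b}, we conclude that the non-trivial $\sigma_x$ make $H$ into a 3\dash transposition group. Its Fischer space is identified with $\bar Y$, apart from those elements of $\bar Y$ that are orthogonal to all others. The group $H$ is finite by Proposition~\ref{prop:3trans}\ref{it:lf}.

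This Fischer space has no subspace $\AG(3,3)$, because such a subspace would span a copy of $M_{1/4}(\AG(3,3))$ in $A$, whereas $27 > 21$ in Theorem~\ref{thm:affine}\ref{it:aff3}.

Finally, let $x \in \bar Y$. If $x$ were orthogonal to all of $Y$, then it would be fixed by $H$ and so belong to $Y$, which is absurd. Hence $x$ is an idempotent of length $1$ with $(x,y) \geq \frac18$ for some $y \in Y \subseteq \Omega$. By Theorem~\ref{thm:idempotents}, the set $\bar Y$ contains at most $n/\varepsilon^2$ pairwise orthogonal elements. Lemma~\ref{lem:fischer} now bounds $|\bar Y|$.
\end{proof}

\section{6-transposition groups} \label{sec:groups}

This section is purely group theoretic. Its main result reduces our problem to the action of the generators on certain $2$\dash groups and $5$\dash groups.

\begin{defn}
Let $t$ be an element of a finite group. A $p$\dash subgroup $C$ is \emph{$t$\dash admissible} if $t$ normalizes $C$ and $C/\Z(C)$ is elementary abelian. We write $t^C = \{t^x \mid x \in C\}$.
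\end{defn}

\begin{thm} \label{thm:groups}
Let $(H,D)$ be a finite $n$\dash generated 6\dash transposition group. Suppose that $|t^C| \leq k$ for every $t \in D$ and every $t$\dash admissible $2$\dash subgroup or $5$\dash subgroup $C$. Then $|H|$ is $(n,k)$\dash bounded.
\end{thm}

We begin with the non-abelian composition factors, for which the hypothesis on $k$ is not needed. We use the classification of finite simple groups and the description of their automorphisms \cite{GLS98}. The passage to a Zariski closure below is in the spirit of \cite{LP11}.

\begin{lem} \label{lem:almostsimple}
The order of a finite almost simple $n$\dash generated 6\dash transposition group $(H,D)$ is $n$\dash bounded.
\end{lem}
\begin{proof}
Let $S$ be the socle of $H$. It suffices to bound $|S|$ in each of the following three cases.

\emph{Alternating groups.} Suppose that $S$ has degree at least $14n$. Then some generator $t$ has at least seven $2$\dash cycles. If $x$ is a $7$\dash cycle on points taken from seven different $2$\dash cycles of $t$, then $tt^x$ has order $7$, a contradiction.

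\emph{Classical groups of large dimension.} Let $V$ be the natural module, of dimension $d$ over $\FF_q$ with $q = p^f$, and suppose that $d > 29n$. In the linear case, we give $V$ the zero form. Let $t \in D$.

Suppose first that $S = \PSL(V)$ and that $t$ is induced by a duality. Then $t$ is a polarity, so it comes from a non-degenerate reflexive form, and this form has a totally isotropic subspace $W$ of dimension $7$. Let $x \in \SL(V)$ permute a basis of $W$ cyclically and fix a complement pointwise. For every point $P \leq W$, the hyperplane $P^t$ contains $W$ and is therefore fixed by $x$. Hence $tt^x = tx^{-1}tx$ maps $P$ to $P^x$, so its order is a multiple of $7$, a contradiction.

Thus $t$ is induced by a semisimilarity $T$ of $V$ whose square is a scalar. For $c \in \FF_q$, consider the $\FF_p$\dash subspace $V_c = \{v \in V \mid vT = cv\}$. We claim that $|V_c| \geq q^{d-29}$ for some $c$. Suppose not, and let $W$ be a $T$\dash invariant totally singular subspace of dimension at most $12$. On $W^\perp$, the conditions that $v$ is singular and orthogonal to $vT$ amount to at most $2f$ homogeneous quadratic equations over $\FF_p$. A system of total degree $j$ in $i$ variables over $\FF_p$ that has a solution has at least $p^{i-j}$ solutions, by Warning's second theorem \cite[Chapter~6]{LN97}. So there are at least $q^{d-16}$ such vectors $v$. On the other hand, the number of vectors $v$ with $vT \in \FF_q v + W$ is at most $\sum_c |W||V_c| < q^{d-16}$. We can therefore enlarge $W$ to a $T$\dash invariant totally singular subspace $W \oplus \langle v, vT \rangle$ of dimension $\dim W + 2$.

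Starting from $W = 0$, we obtain a totally singular subspace with basis $v_1, v_1T, \dots, v_7, v_7T$. The stabilizer of this subspace in the quasisimple classical group induces at least the special linear group on it. Hence there is an element $x$ that permutes the $v_i$ cyclically and fixes each $v_iT$. Then $tt^x$ permutes the seven points $\langle v_i \rangle$ cyclically. This contradiction proves the claim.

Each generator of $H$ thus fixes the points spanned by the vectors in an additive subgroup of $V$ of index at most $q^{29}$. Since $d > 29n$, these subgroups have a non-zero intersection. So $H$ fixes a point, which contradicts the irreducibility of $V$.

\emph{Groups of Lie type of bounded rank.} Suppose that there is a sequence of such socles $S_i$ with $|S_i| \to \infty$, and choose a non-trivial $t_i$ in the corresponding set $D$. Inducing the adjoint representation, we can embed $S_i\langle t_i \rangle$ in $\GL_d(K_i)$, where $d$ is independent of $i$ and $K_i$ is algebraically closed of characteristic $p_i > 0$. Take non-principal ultraproducts $S^*$, $K$ and $t$ of the $S_i$, the $K_i$ and the $t_i$, so that $S^* \leq \GL_d(K)$.

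The identity component of the Zariski closure of $S^*$ is defined by finitely many polynomials, and it meets $S^*$ in a subgroup of some finite index $j$. By \L o\'s's theorem, almost all $S_i$ have a subgroup of index $j$, and so $j = 1$. Hence $S^*$ is irreducible in the Zariski topology. Since $(tt^x)^{60} = 1$, the characteristic polynomial of $tt^x$ takes finitely many values as $x$ runs through $S^*$. It is therefore constant, and taking $x = 1$ shows that $tt^x$ is always unipotent. By \L o\'s's theorem again, there is an $i$ such that $t_it_i^x$ is a $p_i$\dash element for all $x \in S_i$. If $p_i = 2$, then the Baer--Suzuki theorem puts $t_i$ in $O_2(S_i\langle t_i \rangle)$. If $p_i$ is odd, then the $Z^*$\dash theorem \cite{Gla66} shows that $t_i$ is central in $S_i\langle t_i \rangle$ modulo a normal subgroup of odd order. Both are impossible in an almost simple group.
\end{proof}

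As usual, $E(H)$ denotes the layer of a finite group $H$, and $F^*(H) = E(H)F(H)$ is its generalized Fitting subgroup.

\begin{lem} \label{lem:layer}
If $(H,D)$ is a finite $n$\dash generated 6\dash transposition group, then $|E(H)|$ is $n$\dash bounded.
\end{lem}
\begin{proof}
Since $E(H)$ is perfect, by Schur's theorem it is enough to bound $|E(H)/\Z(E(H))|$. After factoring out $\Z(E(H))$, we have to bound a normal subgroup that is a direct product of non-abelian simple groups.

Let $t \in D$. If $R$ is a product of simple factors with $R \cap R^t = 1$, then $tt^x = (x^{-1})^t x$ has the same order as $x$ for every $x \in R$. So all elements of $R$ have order at most $6$. A non-abelian simple group has an involution and an element of prime order at least $5$, and hence $R$ has at most one factor. Thus $t$ moves at most two factors, and these have exponent dividing $60$. It follows that at most $2n$ factors are not normal in $H$. Their orders are bounded, because there are only finitely many finite simple groups of a given exponent.

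For each normal factor $S$, the index of $C_H(S)$ is $n$\dash bounded by Lemma~\ref{lem:almostsimple}. Different factors have different centralizers, and an $n$\dash generated group has boundedly many normal subgroups of bounded index. This bounds the number of normal factors as well as their orders.
\end{proof}

\begin{lem} \label{lem:modO3}
Under the hypotheses of Theorem~\ref{thm:groups}, the order of $\bar H = H/O_3(H)$ is $(n,k)$\dash bounded.
\end{lem}
\begin{proof}
For each prime $p$, let $C_p$ be a Thompson critical subgroup of $O_p(\bar H)$ \cite[Theorem~5.3.11]{Gor80}. This is a characteristic subgroup that contains its centralizer in $O_p(\bar H)$, such that $C_p/\Z(C_p)$ is elementary abelian and no non-trivial $p'$\dash automorphism of $O_p(\bar H)$ is trivial on $C_p$. Let
\[ L = E(\bar H) \prod_p C_p, \qquad Z = \Z(\bar H). \]
The group $C_{\bar H}(L)$ centralizes $E(\bar H)$ and acts as a $p$\dash group on each $O_p(\bar H)$. It is therefore nilpotent modulo $C_{\bar H}(F^*(\bar H)) = \Z(F(\bar H))$. The latter subgroup lies in $L$, so it is central in $C_{\bar H}(L)$. Hence $C_{\bar H}(L)$ is a nilpotent normal subgroup, so it lies in $F(\bar H)$ and thus in $L$. In particular, $Z \leq C_{\bar H}(L) \leq L$.

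We claim that $|L:Z|$ is bounded. Let $t \in D$ have image $\bar t$. We have $C_3 = 1$. If $p \geq 7$ and $x \in C_p$, then $\bar t \bar t^{\,x}$ is a $p$\dash element of order at most $6$, so $C_p \leq Z$. Let $p \in \{2,5\}$. The preimage of $C_p$ in $H$ has an odd number of Sylow $p$\dash subgroups, so $t$ normalizes one of them. This subgroup maps isomorphically onto $C_p$ and is $t$\dash admissible. Hence the centralizer of $\bar t$ in $C_p$ has index at most $k$, and so $|C_p : C_p \cap Z| \leq k^n$. Together with Lemma~\ref{lem:layer}, this proves the claim.

Consequently, $K = C_{\bar H}(L/Z)$ has bounded index, and hence a bounded number of generators. Taking commutators embeds $K/C_{\bar H}(L)$ in $\Hom(L/Z,Z)$, which is abelian of exponent dividing $|L:Z|$. So $K/C_{\bar H}(L)$ has bounded order, and $|\bar H:Z|$ is bounded. The generators of $\bar H$ now have boundedly many conjugates, and Lemma~\ref{lem:dietzmann} finishes the proof.
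\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Suppose that there is a sequence of such groups $H_i$ with $|H_i| \to \infty$. Write $H_i = \Gamma_0/N_i$, where $\Gamma_0$ is the free product of $n$ groups of order $2$. By Lemma~\ref{lem:modO3}, the preimages of the groups $O_3(H_i)$ have bounded index in $\Gamma_0$. After passing to a subsequence, they are all equal to one subgroup $\Delta_0$. Let $\Gamma$ and $\Delta$ be the quotients of $\Gamma_0$ and $\Delta_0$ by $\bigcap_i N_i$. Then $\Gamma$ is infinite, and $\Delta$ is a normal subgroup of finite index.

Let $t \in \Gamma$ be a conjugate of a generator and let $x \in \Delta$. The image of $tt^x$ in each $H_i$ is a $3$\dash element of order at most $6$, so $(tt^x)^3 = 1$. If $t \neq 1$, then the conjugacy class $t^\Delta$ of $\Delta\langle t \rangle$ therefore generates a 3\dash transposition group. By Proposition~\ref{prop:3trans}\ref{it:lf}, the subgroup $[\Delta,t] = \langle tt^x \mid x \in \Delta \rangle$ is locally finite, and it is normal in $\Delta$. A product of locally finite normal subgroups is locally finite. Hence the subgroups $[\Delta,t]$ together generate a locally finite normal subgroup $R$ of $\Gamma$.

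The subgroup $\Delta/R$ is central and of finite index in $\Gamma/R$. The generators of $\Gamma/R$ thus have finitely many conjugates, and $\Gamma/R$ is finite by Lemma~\ref{lem:dietzmann}. But then $R$ is finitely generated and hence finite, a contradiction.
\end{proof}

\section{Miyamoto groups of Majorana algebras} \label{sec:main}

We return to the Majorana algebra $A$ and come to our main theorem.

\begin{thm} \label{thm:main}
There is a function $f$ with the following property. Let $A$ be a Majorana algebra generated by $n$ axes. If its Miyamoto group $G$ is finite, in particular if $A$ is finite dimensional, then $|G| \leq f(n)$.
\end{thm}

It remains to verify the hypothesis of Theorem~\ref{thm:groups}. In the next two lemmas, $G$ is finite, $b \in \Omega$ and $t = \tau_b$. We write $H_b$ for the stabilizer of $b$ in a subgroup $H$. Notice that $H_b$ centralizes $t$, so that $|t^H| \leq |b^H|$.

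\begin{lem} \label{lem:five}
If $C$ is a $t$\dash admissible $5$\dash subgroup of $G$, then $|t^C| \leq 5^4$.
\end{lem}
\begin{proof}
Let $J = \{tt^x \mid x \in C\} \subseteq C$ and $H = \langle J \rangle$. The elements of $J$ are inverted by $t$ and have order dividing $5$. Since $tu = t^{u^3}$ for $u \in J$, we have $t^C = t^H$. We may assume that $J$ contains an element $u \neq 1$.

Let $z = [x,y]$ with $x,y \in J$. As $C$ has class at most $2$, we have $z \in \Z(C)$ and $z^t = [x^{-1},y^{-1}] = z$. The axis $c = b^{zu}$ satisfies $\tau_b\tau_c = tt^u = u^2$, which has order $5$. So $b$ and $c$ generate an algebra of type 5A, and $c \in b^{\langle u \rangle}$. Thus $b^z$ is one of the five axes in $b^{\langle u \rangle}$. These have distinct Miyamoto involutions, and that of $b^z$ is $t$. Therefore $b^z = b$.

It follows that the central subgroup $H'$ acts trivially on $b^H$. The group $V = H/H'$ is elementary abelian and inverted by $t$. It acts regularly on $b^H$, because $H_b$ centralizes $t$. Write $V$ additively, and let $b_v$ be the image of $b$ under $v \in V$. Then $t$ maps $b_v$ to $b_{-v}$, and so $\tau_{b_{v'}}$ maps $b_v$ to $b_{2v'-v}$. Theorem~\ref{thm:affine}\ref{it:aff5} gives $|t^C| \leq |V| \leq 5^4$.
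\end{proof}

\begin{lem} \label{lem:two}
If $C$ is a $t$\dash admissible $2$\dash subgroup of $G$, then $|b^C|$ is $n$\dash bounded.
\end{lem}
\begin{proof}
Let $m$ be the bound from Theorem~\ref{thm:fixed}, and let $Z = \Z(C)$. For $x \in C$, put $\partial(x) = tt^x \in C$. Then
\[ \partial(xy) = \partial(y)\partial(x)^y, \qquad \partial(\partial(x)) = \partial(x)^2, \qquad b^{\partial(x)} = b^{\tau_{b^x}}. \]
If $b^x \neq b$, then Proposition~\ref{prop:NS} applies to $b$ and $b^x$ with $\rho = \partial(x)$. Since $\rho$ is a $2$\dash element, we have $N \in \{2,4\}$. Hence $\partial(x)^2$ fixes $b$ for every $x \in C$.

We first show that
\begin{equation} \label{eq:abelian}
|b^H| \leq m^2 \quad \text{for every $t$-invariant subgroup $H$ with } Z \leq H \leq C \text{ and } H' \leq Z_b.
\end{equation}
Indeed, $H_b$ contains $H'$, so $x \mapsto \partial(x)H_b$ is a homomorphism from $H$ to the abelian group $H/H_b$. Its kernel $H_1$ contains $H_b$. The orbit $b^{H_1}$ is mutually fixed, so $|H_1:H_b| \leq m$. Since $\partial(\partial(x))$ fixes $b$, the image of the homomorphism lies in $H_1/H_b$. Thus also $|H:H_1| \leq m$, which proves \eqref{eq:abelian}.

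In particular, $|Z:Z_b| \leq m^2$. The map $\beta \colon C \times C \to Z/Z_b$ given by $\beta(x,y) = [x,y]Z_b$ is a homomorphism in each variable. Its values have order at most $2$, because $C/Z$ is elementary abelian. As $t$ centralizes $Z_b$, the relation $\beta(x,y) = 1$ is preserved by $t$.

Let $l = 3m^2+2$ and suppose that $|b^C| > m^2(4m^4)^l$. We choose $y_1, \dots, y_l \in C$ such that the subgroups $K_i = \langle Z, y_1, y_1^t, \dots, y_i, y_i^t \rangle$, with $K_0 = Z$, satisfy
\[ \beta(y_{i+1},K_i) = 1 \quad \text{and} \quad b^{y_{i+1}} \notin b^{K_i} \quad \text{for } 0 \leq i < l. \]
This is possible because $|b^{K_i}| \leq 4^im^2$, while the elements $y$ with $\beta(y,K_i) = 1$ form a subgroup of index at most $m^{4i}$, under which $b$ has more than $4^im^2$ images.

The elements $\beta(y_i,y_i^t)$ take at most $m^2$ values. So there are $m^2+1$ disjoint pairs of indices $i < j$ with $\beta(y_i,y_i^t) = \beta(y_j,y_j^t)$. For each of these pairs, let $x = y_jy_i$. Then $\beta(x,x^t) = \beta(y_i,y_i^t)^2 = 1$, and $b^x$ lies in $b^{K_j}$ but not in $b^{K_{j-1}}$. Let $H$ be generated by $Z$ and by all these elements $x$ and $x^t$. Then $H$ is $t$\dash invariant and $\beta$ is trivial on $H \times H$, but $|b^H| \geq m^2+1$. This contradicts \eqref{eq:abelian}.
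\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Example~\ref{ex:6trans}, the pair $(G,\{\tau_b \mid b \in \Omega\})$ is a finite $n$\dash generated 6\dash transposition group. By Lemmas~\ref{lem:five} and~\ref{lem:two}, it satisfies the hypothesis of Theorem~\ref{thm:groups} with an $n$\dash bounded value of $k$.
\end{proof}

We close with some consequences for groups that act on $A$ or on its modules.

\begin{defn}[\cite{Iva09,IPSS10}]
Let $H$ be a finite group generated by a conjugation invariant set $T$ of involutions. A \emph{Majorana representation} of $(H,T)$ consists of a Majorana algebra $B$, a homomorphism $\varphi \colon H \to \aut(B)$, and an $H$\dash equivariant bijection $\psi$ from $T$ to a generating set of axes of $B$ such that $\tau_{\psi(t)} = \varphi(t)$ for all $t \in T$. We do not require $\varphi$ to be injective.
\end{defn}

\begin{cor} \label{cor:main}
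\begin{enumerate}[\rm(i)]
\item In the setting of Theorem~\ref{thm:main}, both $|\Omega|$ and $|\U(A,\Omega)|$ are $n$\dash bounded. So is the order of $\langle \mu_a \mid a \in \Omega \rangle \leq \GL(M)$, for every $A$\dash module $M$.
\item For each $n$, there are, up to isomorphism, only finitely many pairs $(H,T)$ with a Majorana representation such that $H$ is generated by $n$ elements of $T$.
\item Up to isomorphism, the modular group $\langle t,r \mid t^2 = r^3 = 1 \rangle$ has only finitely many finite quotients in which the conjugacy class $T$ of $t$ gives a pair $(\langle T \rangle, T)$ with a Majorana representation.
\end{enumerate}
\end{cor}
\begin{proof}
\begin{enumerate}[(i)]
\item We have $|\Omega| \leq nf(n)$, so Lemma~\ref{lem:dietzmann} bounds $|\U(A,\Omega)|$. The last group is a quotient of $\U(A,\Omega)$.
\item Let $t_1, \dots, t_n \in T$ generate $H$, and let $T_0$ be the set of their conjugates. The subalgebra generated by the axes $\psi(t_i)$ has a finite Miyamoto group, and the closure of these axes is $\psi(T_0)$. Hence $|T_0| \leq nf(n)$, and Lemma~\ref{lem:dietzmann} bounds $|H|$.
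\item The subgroup $\langle T \rangle = \langle t, t^r, t^{r^2} \rangle$ has index at most $3$, so this follows from (ii) with $n = 3$. \qedhere
\end{enumerate}
\end{proof}

\begin{rem}
\begin{enumerate}[(i)]
\item Our proof uses compactness arguments and gives no explicit function $f$. For $n \geq 2$, we must have $f(n) \geq (n+1)!$, in view of the representations of the symmetric groups constructed by Chen and Lam \cite{CL13}.
\item Theorem~\ref{thm:main} bounds the group and the closure of the generating axes. It makes no claim about the dimension of $A$. It also leaves open the unrestricted problem, that is, whether a finitely generated Majorana algebra of infinite dimension can have an infinite Miyamoto group.
\item Norton's inequality enters only through Theorem~\ref{thm:affine}. It would be interesting to know whether Theorem~\ref{thm:main} holds without it, and whether the hypothesis on $k$ can be removed from Theorem~\ref{thm:groups}. By Lemma~\ref{lem:layer}, this hypothesis is not needed for groups without non-trivial solvable normal subgroups.
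\end{enumerate}
\end{rem}

\end{document}
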